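\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title{Semi-free Actions and the Fundamental Group: \\ A Short Proof of the Converse to Smith Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sub}{\subset}
\newcommand{\bb}{\mathbb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Cappell, Weinberger and Yan characterized the fixed sets of semi-free actions on finite complexes of a given homotopy type, by a Smith condition and a projective class. We give a short proof of their theorem. A double mapping cylinder solves the problem with infinitely many cells, and averaging shows that the chain complex of its map to the target is equivariantly contractible. A skeleton then yields both the obstruction and, when this vanishes, the finite complex. The proof also bounds the dimension of the complex.
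\end{abstract}

\section{Introduction}

A finite $p$-group acting on a finite dimensional contractible complex has an ${\bb F}_p$-acyclic fixed set. This theorem of P.A. Smith \cite{smith} has a converse, due to L. Jones \cite{jones}: every finite ${\bb Z}_n$-acyclic complex can be enlarged to a finite contractible complex on which ${\bb Z}_n$ acts, trivially on the given complex and freely elsewhere. Actions that are free away from the fixed set are called {\em semi-free}.

Cappell, Weinberger and Yan \cite{cwy} replaced ${\bb Z}_n$ by any finite group, and the contractible space by any finite connected complex. Homology alone then no longer decides the question.

\begin{example}\label{torus}
A self-map of $S^j$ of degree $r>0$ has a mapping torus $T(r)$, which projects to the circle. Smith theory permits $T(r)$ to be the fixed set of a semi-free ${\bb Z}_n$-action on a finite homotopy circle as soon as $n$ divides a power of $r$. By \cite{cwy}, such an action exists only when $n$ divides $r$ itself.
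\end{example}

The main theorems of \cite{cwy} say that a single element of a projective class group accounts for all such failures. Our purpose is to give a short and elementary proof of these theorems.

Throughout, $G$ is a finite group of order $n>1$, and $Y$ is a finite connected semi-free $G$-CW-complex, with universal cover $\tilde Y$ and covering group $\pi$. The pairs consisting of an element of $G$ and a lift of its action to $\tilde Y$ form a group $\Gamma$, and we have an exact sequence
\[
1\to\pi\to\Gamma\to G\to 1.
\]
Let $F$ be a finite complex and let $f\colon F\to Y^G$ be a map. An {\em extension} of $f$ is a $G$-map $g\colon X\to Y$, where $X$ is a semi-free $G$-CW-complex with $X^G=F$, and $g|_F=f$. It is {\em finite} if $X$ is finite, and it is a {\em pseudo-equivalence extension} if $g$ is a non-equivariant homotopy equivalence. Pulling back along $\tilde Y\to Y$ gives a $\Gamma$-map $\tilde f\colon\tilde F\to\widetilde{Y^G}$, whose algebraic mapping cone we denote by $C_*(\tilde f)$.

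The first theorem concerns the trivial action on $Y$, for which $\Gamma=\pi\times G$.

\begin{theorem}[\cite{cwy}]\label{trivial}
Let $G$ act trivially on $Y$. A map $f\colon F\to Y$ has a finite pseudo-equivalence extension exactly when both of the following hold.
\begin{enumerate}
\item For each prime $p$ dividing $n$, the map $f_*\colon H_*(F;{\bb F}_p\pi)\to H_*(Y;{\bb F}_p\pi)$ is bijective.
\item The class $[C_*(\tilde f)]\in\tilde K_0({\bb Z}[\pi\times G])$, which is defined whenever the first condition holds, is zero.
\end{enumerate}
\end{theorem}

The second theorem contains the first. In it, $F$ and $Y^G$ may be disconnected or empty.

\begin{theorem}[\cite{cwy}]\label{general}
Let $G$ act semi-freely on $Y$. A map $f\colon F\to Y^G$ has a finite pseudo-equivalence extension exactly when both of the following hold.
\begin{enumerate}
\item For each prime $p$ dividing $n$, the map $f_*\colon H_*(F;{\bb F}_p\pi)\to H_*(Y^G;{\bb F}_p\pi)$ is bijective.
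\item The class $[C_*(\tilde f)]\in\tilde K_0({\bb Z}\Gamma)$, which is defined whenever the first condition holds, is zero.
\end{enumerate}
\end{theorem}

The first condition is called the {\em Smith condition}. Our proof shows in addition that the extension can be chosen with
\begin{equation}\label{bound}
\dim X\le\max\{3,\ \dim F+1,\ \dim Y\}.
\end{equation}

The proof in \cite{cwy} has a geometric and an algebraic part. The geometric part makes $f$ highly connected, first by adding generators and relations to the fundamental group, and then by killing homotopy groups one at a time. The algebraic part shows that the remaining homology module has a finite projective resolution. It inverts $n$, uses a projective resolution of ${\bb Z}[\frac1n]$ of length one, and appeals to a finiteness criterion for chain complexes (\cite[Theorem 3.5]{mislin} or \cite[Lemma 1.7]{av}).

We replace both parts. Instead of the inductive construction, we take a skeleton of the double mapping cylinder of $F\leftarrow F\times EG\to Y\times EG$. Instead of the resolutions and the finiteness criterion, we write down a chain contraction, formula \eqref{formula}, which displays the remaining homology module as a direct summand of a finitely generated free module. We keep from \cite{cwy} the use of Smith's theorem for necessity, and the final attachment of cells, which is Wall's \cite{wall}. Apart from basic facts on CW-complexes and chain complexes, only the theorems of Smith, Hurewicz and Whitehead are quoted.

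The simply connected case goes back to Assadi \cite{assadi} and Oliver-Petrie \cite{op} (see also Ku-Ku \cite{ku}), and Assadi-Vogel \cite{av} treated non-simply connected manifolds. When $\Gamma$ is finite, projectivity is customarily deduced from Rim's cohomological criterion \cite{rim}. The variants of Theorem \ref{trivial} for simple homotopy equivalences and for ANRs are in \cite{cwy} and are not discussed here; see van Mill-West \cite{mw} for recent applications.

Our two tools are classical. The averaging is that of Maschke's theorem, and the double mapping cylinder is a standard way to alter isotropy, used for instance by L\"uck-Weiermann \cite{lw}. The closest relatives of Lemma \ref{contraction} that we know are the splitting theorems for equivariant chain complexes of Webb \cite{webb}, Bouc \cite{bouc} and Kropholler-Wall \cite{kw}, which we do not use. The contribution of this paper is the observation that the two tools suffice.

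\section{Smith Condition}
\label{scondition}

By equivariant cellular approximation and homotopy extension, we may take $f$ and its extensions to be cellular. A tilde always denotes the pullback along $\tilde Y\to Y$. For an extension $g\colon X\to Y$, we have the ${\bb Z}\Gamma$-chain complexes
\[
C=C_*(\tilde f)\ \sub\ D=C_*(\tilde g),\qquad D_i=C_i(\tilde Y)\oplus C_{i-1}(\tilde X).
\]
Both are free over ${\bb Z}\pi$. The isotropy group of a point of $\tilde X$ or $\tilde Y$ maps isomorphically onto the isotropy group of its image in $X$ or $Y$. This has two consequences.

First, $\Gamma$ freely permutes the cells that lie over free $G$-cells. Therefore
\begin{equation}\label{free}
D_i=C_i\oplus L_i,\qquad L_i\text{ a free ${\bb Z}\Gamma$-module},
\end{equation}
and $L_i$ is finitely generated if $X$ has finitely many $(i-1)$-cells.

Second, the isotropy group $H$ of a point of $\tilde F$ or $\widetilde{Y^G}$ is a complement of $\pi$, meaning that $\Gamma=\pi H$ and $\pi\cap H=1$. It is preserved by $\tilde f$, and by uniqueness of path lifting it is constant on each component of $\tilde F$ or $\widetilde{Y^G}$. Sorting the cells by their isotropy groups, we get a direct sum of subcomplexes
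\begin{equation}\label{blocks}
C=\bigoplus_H C(H),
\end{equation}
where $H$ acts trivially on $C(H)$, and $\gamma C(H)=C(\gamma H\gamma^{-1})$ for $\gamma\in\Gamma$.

The Smith condition says that $C/pC$ is acyclic for each prime $p$ dividing $n$. Its necessity comes from the following form of Smith's theorem (see \cite[Section VII.10]{brown}).

\begin{theorem*}[Smith]
If $J$ is a group of prime order $p$, then the fixed set of a finite dimensional contractible $J$-CW-complex is ${\bb F}_p$-acyclic.
\end{theorem*}

Indeed, let $g$ be a finite pseudo-equivalence extension. Given a complement $H$ and a prime $p$ dividing $n$, choose $J\sub H$ of order $p$. The topological mapping cone of $\tilde g$ is finite dimensional and contractible. The chain complex of its $J$-fixed set, relative to the cone point, is $\bigoplus_{H'\supset J}C(H')$. So this complex is acyclic mod $p$, and so is its summand $C(H)$. By \eqref{blocks}, the Smith condition holds.

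The next lemma is all that we need in the other direction.

\begin{lemma}\label{contraction}
Suppose $f$ satisfies the Smith condition, and $g$ is a pseudo-equivalence extension of $f$, possibly infinite dimensional. Then $D=C_*(\tilde g)$ has a ${\bb Z}\Gamma$-linear chain contraction.
\end{lemma}

\begin{proof}
By the Smith condition, multiplication by each prime factor of $n$ is bijective on $H_*(C)$. Hence so is multiplication by $n$, and $C/nC$ is acyclic. Being a bounded complex of free ${\bb Z}_n\pi$-modules, $C/nC$ has a $\pi$-linear contraction. Lifting it to $C$ gives $\pi$-linear maps $h,u\colon C\to C$, of degrees $1$ and $0$, with
\begin{equation}\label{modn}
dh+hd+nu=1.
\end{equation}
Replace $h$ and $u$ by their block diagonal parts with respect to \eqref{blocks}. They remain $\pi$-linear because $\pi$ permutes the blocks, and \eqref{modn} remains true because $d$ is block diagonal. They are now even $\Gamma$-linear, because $\Gamma=\pi H$ and $H$ acts trivially on $C(H)$. Moreover, $nu$ commutes with $d$ by \eqref{modn}, and so $u$ does.

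The complex $D$ is acyclic, bounded below and free over ${\bb Z}\pi$, so it has a $\pi$-linear contraction $\sigma$. The sum $\bar\sigma=\sum_{\gamma\pi\in\Gamma/\pi}\gamma\sigma\gamma^{-1}$ is $\Gamma$-linear and satisfies $d\bar\sigma+\bar\sigma d=n$. Then the $\Gamma$-linear map
\begin{equation}\label{formula}
s=h+\bar\sigma u\colon\ C\to D
\end{equation}
satisfies $ds+sd=dh+hd+nu=1$ on $C$.

It remains to extend $s$ over the free modules $L_i$ in \eqref{free}. Suppose this is done below degree $i$, with $ds+sd=1$ there. For each basis element $x$ of $L_i$, the chain $x-sdx$ is a cycle. Since $D$ is acyclic, we may choose $sx$ with $dsx=x-sdx$.
\end{proof}

\section{Proof of Main Theorems}
\label{proof}

We recall the definition of the obstruction. Call a ${\bb Z}\Gamma$-chain complex {\em finite projective} if it is bounded and its terms are finitely generated projective modules. If there is a chain map $P\to C$ from such a complex that is an isomorphism on homology, then
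\[
[C]=\sum_i(-1)^i[P_i]\in\tilde K_0({\bb Z}\Gamma).
\]
Any two choices of $P$ are chain homotopy equivalent, so $[C]$ does not depend on the choice. This is the class used in \cite{cwy}.

Suppose $C$ is a subcomplex of an acyclic complex $A$, and $A/C$ is finite projective. Then $A_i\cong C_i\oplus A_i/C_i$. The component $A_{i+1}/C_{i+1}\to C_i$ of the differential is a chain map up to sign, and it induces the connecting isomorphism on homology. Therefore $[C]$ is defined, and
\begin{equation}\label{euler}
[C]=-\sum_i(-1)^i[A_i/C_i].
\end{equation}

\begin{proof}[Proof of Theorems \ref{trivial} and \ref{general}]
It is enough to prove Theorem \ref{general}. If $f$ has a finite pseudo-equivalence extension $g$, then the Smith condition holds by Section \ref{scondition}. Taking $A=C_*(\tilde g)$ in \eqref{euler} and using \eqref{free}, we get $[C]=0$.

Conversely, assume the Smith condition. Let $E$ be a contractible free $G$-CW-complex with finite skeleta, such as the bar construction. Form the double mapping cylinder
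\[
Z=F\ \cup\ (F\times E\times[0,1])\ \cup\ (Y\times E),
\]
where $(x,e,0)\sim x$ and $(x,e,1)\sim(f(x),e)$. With the diagonal action, $Z$ is a semi-free $G$-CW-complex with finite skeleta, and $Z^G=F$. The map $f$ and the projections define a cellular extension $q\colon Z\to Y$ of $f$. Since $F\times E\to F$ is a homotopy equivalence, $Z$ deformation retracts non-equivariantly onto $Y\times E$. Thus $q$ is a pseudo-equivalence extension, and Lemma \ref{contraction} gives a $\Gamma$-linear contraction $s$ of $D=C_*(\tilde q)$.

Let
\[
k=\max\{3,\ \dim F+1,\ \dim Y\},\qquad M=\ker(d\colon D_k\to D_{k-1}).
\]
Since $C$ vanishes above degree $k$, the module $D_{k+1}=L_{k+1}$ is finitely generated and free. Since $ds=1$ on $M$, the map $d\colon D_{k+1}\to M$ is a split surjection. So $M$ is a finitely generated projective ${\bb Z}\Gamma$-module. Applying \eqref{euler} to the acyclic complex
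\[
0\to M\to D_k\to\cdots\to D_0\to 0,
\]
we find that $[C]$ is defined and equals $(-1)^k[M]$.

Now assume also that $[C]=0$, so that $M\oplus({\bb Z}\Gamma)^a\cong({\bb Z}\Gamma)^b$ for some finite $a,b$. The $(k-1)$-skeleton of $Z$ is finite and contains $F$. Attach to it $a$ free $G$-orbits of $(k-1)$-spheres, each sphere at a vertex, and extend $q$ by constant maps on the spheres. Call the resulting extension $w\colon W\to Y$. Since $k\ge 3$, the space $\tilde W$ is simply connected. Since $k\ge\dim Y$, the complex $C_*(\tilde w)$ is
\[
0\to D_k\oplus({\bb Z}\Gamma)^a\xrightarrow{(d,0)}D_{k-1}\to\cdots\to D_0\to 0.
\]
Its only homology is the free module $M\oplus({\bb Z}\Gamma)^a$ in degree $k$.

By the relative Hurewicz theorem, each of the $b$ elements of a basis of this module is represented by a map $\alpha\colon S^{k-1}\to\tilde W$, together with an extension $\beta\colon B^k\to\tilde Y$ of $\tilde w\alpha$ to the ball. Attach $k$-cells to $\tilde W$ along the $\Gamma$-translates of these $\alpha$, map them to $\tilde Y$ by the translates of the $\beta$, and divide by $\pi$. This adds $b$ free $G$-cells to $W$ and gives a finite extension $g\colon X\to Y$, with $\dim X\le k$. In $C_*(\tilde g)$, the new cells form a copy of $({\bb Z}\Gamma)^b$ in degree $k+1$, which the differential maps isomorphically onto $M\oplus({\bb Z}\Gamma)^a$. Hence $\tilde g$ is a homology equivalence between simply connected complexes. It is also $\pi$-equivariant, so $g$ is a homotopy equivalence by Whitehead's theorem. This proves the theorem and the bound \eqref{bound}.
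\end{proof}

\section{Calculations and Examples}

We end with two known cases in which the obstruction vanishes. The second shows that the term $\dim F+1$ in \eqref{bound} cannot be lowered.

Let $G$ act trivially on $Y$, and let $I$ be the kernel of the augmentation $\epsilon\colon{\bb Z}[\pi\times G]\to{\bb Z}\pi$. Suppose a central element $v\in{\bb Z}[\pi\times G]$ acts bijectively on $I$. Then $\epsilon$ is a homology isomorphism of two-term complexes
\[
\bigl({\bb Z}[\pi\times G]\xrightarrow{\ v\ }{\bb Z}[\pi\times G]\bigr)
\longrightarrow
\bigl({\bb Z}\pi\xrightarrow{\ \epsilon(v)\ }{\bb Z}\pi\bigr),
\]
so the complex on the right has class zero.

\begin{example}
Let $Y$ be a point, and let $G$ be cyclic with generator $\tau$. Under the Smith condition, $C$ is a direct sum of complexes ${\bb Z}\xrightarrow{r}{\bb Z}$, with $r>0$ prime to $n$. Following Swan \cite{swan}, take $v=1+\tau+\dots+\tau^{r-1}$. Then $v(\tau-1)=\tau^r-1$ generates the ideal $I$, so $v$ acts surjectively, hence bijectively, on the finitely generated free abelian group $I$. Thus $[C]=0$, and Theorem \ref{trivial} gives the theorem of Jones.
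\end{example}

\begin{example}
Consider the projection $T(r)\to S^1$ of Example \ref{torus}, with $j\ge 2$ and with $G$ any group of order $n$. Up to a contractible summand, $C$ is the complex $R\xrightarrow{1-rt}R$, where $R={\bb Z}\pi={\bb Z}[t,t^{-1}]$. If $n$ divides $r^m$, then on this complex \eqref{modn} is the identity
\[
(1-rt)\bigl(1+rt+\dots+(rt)^{m-1}\bigr)+n\cdot\frac{r^m}{n}t^m=1.
\]
Suppose $n$ divides $r$, and let $N$ be the sum of the elements of $G$. Then $v=1-\frac rn tN$ acts as the identity on $I$, and $\epsilon(v)=1-rt$. So $[C]=0$, as was shown in \cite{cwy}. By \eqref{bound}, $T(r)$ is the fixed set of a semi-free $G$-action on a finite homotopy circle $X$ of dimension at most $j+2$. No smaller dimension is possible: if $\dim X\le j+1$, then $H^{j+1}(X;R)=0$ would map onto $H^{j+1}(T(r);R)\cong{\bb Z}[\frac1r]$.
\end{example}

\end{document}
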